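# Arithmetic growth in semigroups of endomorphisms with arbitrary relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove asymptotic formulas for the degree and height growth of finitely generated semigroups of endomorphisms of $\mathbb P^N$ over a number field, with no assumption on the relations among the generators. Instead we impose a condition on the critical divisor of one element, which a general endomorphism satisfies. We then count the points of an orbit. Using Lang's conjectures, proofs of which have just been announced, we show that orbits avoiding recurrent subvarieties have the same growth exponent as the semigroup, and we obtain an asymptotic formula for every infinite orbit of a general tuple of maps.

## 1. Introduction

By a theorem of Néron, an abelian variety of Mordell–Weil rank $r$ has asymptotically $cx^{r/2}$ rational points of logarithmic height at most $x$. In dynamics, the Mordell–Weil group is replaced by the orbit $\mathcal S(P)$ of a point under a finitely generated semigroup $\mathcal S$ of polarized endomorphisms. Writing $d(F)$ for the polarization degree, one has three counting functions:
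$$\#\{F\in\mathcal S: d(F)\le x\},\qquad \#\{F\in\mathcal S: h(F(P))\le x\},\qquad \#\{Q\in\mathcal S(P): h(Q)\le x\}.$$

Following bounds of Hindes [H1], Bell, Hindes and Zhong [BHZ] found asymptotics for the first two functions when $\mathcal S$ is free, and for the third when $\mathcal S$ is generated by a general tuple of maps of $\mathbb P^1$. Hindes [H2] extended the first two formulas to partially commutative semigroups whose non-commutation graph is connected. These results require a presentation of $\mathcal S$, and no general method is known for finding one. In this paper we remove all assumptions on the presentation for semigroups acting on projective space, and we study the third function in higher dimension.

Throughout, $N\ge2$, $K$ is a number field, and $\mathcal S=\langle f_1,\dots,f_r\rangle$ is generated by endomorphisms of $\mathbb P^N$ over $K$ of algebraic degrees $d(f_i)\ge2$. We put $\mathcal S^1=\mathcal S\cup\{1\}$, write $h$ for the Weil height, and let $\rho$ be the abscissa of convergence of $\sum_{F\in\mathcal S}d(F)^{-s}$. As in [BHZ, H2], a point $P$ is ***preperiodic*** if $GF(P)=F(P)$ for some $G\in\mathcal S$ and $F\in\mathcal S^1$.

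Let $g$ be a non-linear endomorphism with canonical height $\hat h_g$. A prime divisor is ***escaping*** for $g$ if, for some $\epsilon>0$, its points with $\hat h_g<\epsilon$ are not Zariski dense in it. By Zhang's inequalities [Zh], this means that it has positive canonical height. The ramification divisor $R_g$ has degree $(N+1)(d(g)-1)$. Let $R_g^0$ be the part of $R_g$ supported on the non-escaping components.

**Theorem 1.1.** *Assume that $d(\mathcal S)$ is not contained in a cyclic semigroup and that some $g\in\mathcal S$ satisfies*
$$\deg R_g^0<2\,(d(g)-1).\tag{1.1}$$
*Then $\rho>0$, and there is a constant $c>0$ such that*
$$\#\{F\in\mathcal S: d(F)\le x\}=cx^\rho+o(x^\rho).$$
*Moreover, for every non-preperiodic $P\in\mathbb P^N(\overline K)$ there is $c(P)>0$ such that*
$$\#\{F\in\mathcal S: h(F(P))\le x\}=c(P)x^\rho+o(x^\rho).$$

*Remark 1.2.* On $\mathbb P^1$, condition (1.1) would say that $g$ is not postcritically finite. Some such condition is needed. Let $F_{\delta,j}=[X_0^\delta:2^jX_1^\delta:X_2^\delta:\dots:X_N^\delta]$. The five maps with $\delta\in\{2,3\}$ and $0\le j<\delta$ generate exactly the $F_{\delta,j}$ with $\delta=2^a3^b>1$ and $0\le j<\delta$. The degree count of this semigroup has order $x\log x$. The condition on $d(\mathcal S)$ is needed even for free semigroups [BHZ].

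We call $g$ ***critically generic*** if $R_g^0=0$ and some iterate $F=g^b$ satisfies
$$d(F)>2(N+1)(1+\operatorname{mult}_zR_F)\quad\text{for all }z\in\mathbb P^N.\tag{1.2}$$

**Proposition 1.3.** *Given $K$ and $d\ge2$, the space $\operatorname{End}_d^N$ of endomorphisms of degree $d$ has a dense Zariski open subset all of whose $K$-points are critically generic.*

Thus one general element suffices for (1.1), whatever the other generators are.

Counting points requires control of the coincidences $F(P)=G(P)$, which on $\mathbb P^1$ comes from Faltings' theorem. Its substitutes in higher dimension are two conjectures of Lang on a projective variety $Y$ of general type and positive dimension over a number field.

* **(L1)** The points of $Y$ over any number field are not Zariski dense.
* **(L2)** The positive-dimensional subvarieties of $Y_{\overline{\mathbb Q}}$ that are not of general type lie in a proper closed subset.

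In December 2026, proofs of Vojta's conjecture were announced by Alpöge and a collaborator, and by OpenAI. Both (L1) and (L2) appear in [OAI, Theorems C and 14.1]. Since that work is a recent preprint, we list them as hypotheses where they are used. All other results here are unconditional.

Call an irreducible subvariety $W\subsetneq\mathbb P^N_{\overline K}$ ***recurrent*** if for every $F\in\mathcal S$ there is $G\in\mathcal S^1$ with $GF(W)=W$. A subvariety invariant under all the generators is an example.

**Theorem 1.4.** *Assume* (L1), *and suppose that $\mathcal S$ contains a critically generic element. If the orbit of $P\in\mathbb P^N(\overline K)$ meets no recurrent subvariety, then*
$$\#\{Q\in\mathcal S(P): h(Q)\le x\}=x^{\rho+o(1)}.$$

Proposition 6.1 gives pairs of maps such that no finitely generated semigroup containing them has a recurrent subvariety. In the generality of Theorem 1.4 we obtain only the exponent. For general tuples we obtain the asymptotic formula, which extends that of [BHZ] from $\mathbb P^1$ to every dimension with the same bound on the degrees.

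**Theorem 1.5.** *Assume* (L1) *and* (L2). *Let $d_1,\dots,d_r\ge4$ be integers that are not all powers of one integer. There is a dense Zariski open $\mathcal U\subseteq\prod_i\operatorname{End}^N_{d_i}$ with the following property. If $(f_1,\dots,f_r)\in\mathcal U(\overline{\mathbb Q})$ and $P\in\mathbb P^N(\overline{\mathbb Q})$ has infinite orbit, then $\sum_id_i^{-\rho}=1$ and*
$$\#\{Q\in\mathcal S(P): h(Q)\le x\}=c'(P)x^\rho+o(x^\rho)\quad\text{for some }c'(P)>0.$$

Section 2 shows that (1.1) restricts the relations in $\mathcal S$. Section 3 deduces the degree count, and Section 4 completes the proof of Theorem 1.1. Theorems 1.4 and 1.5 are proved in Section 5. Section 6 constructs maps satisfying our hypotheses.

## 2. Relations in Semigroups of Endomorphisms

### 2.1. Preliminaries

Put $\Delta=\max_id(f_i)$. We call $U$ a *right factor* of $F$ if $F=AU$ with $A,U\in\mathcal S^1$. Our maps are finite and surjective. Hence $F$ and $U$ determine $A$, while $F$ and $A$ determine $U$ up to $d(A)^N$ choices.

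Tate's telescoping argument [H2, §3.2] gives a constant $C_0>0$ such that
$$\left|\frac{h(F(Q))}{d(F)}-h(Q)\right|\le C_0\qquad(F\in\mathcal S^1,\ Q\in\mathbb P^N(\overline K)).\tag{2.1}$$
Subvarieties are irreducible over $\overline K$. The *essential minimum* $\mu(W)$ is the infimum of the $c$ for which the points of height at most $c$ are dense in $W$. From (2.1),
$$\left|\frac{\mu(F(W))}{d(F)}-\mu(W)\right|\le C_0.\tag{2.2}$$
A prime divisor $D$ is escaping for $g$ if and only if $g(D)$ is, and then $\mu(g^a(D))\to\infty$ as $a\to\infty$. A *branch divisor* of a finite cover is the image of a component of the ramification divisor of its normalization.

**Lemma 2.1.** *There is a constant $C_1$ with the following property. If $A,B\in\mathcal S^1$ satisfy $d(B)\le d(A)$, and $D$ is a prime divisor such that $A(D)$ is a branch divisor of $B$, then $\mu(D)\le C_1$.*

*Proof.* Write $A(D)=B(D')$ with $D'\subseteq R_B$. By the chain rule, some right factor of $B$ maps $D'$ onto a component of some $R_{f_i}$. So $\mu(D')$ is uniformly bounded by (2.2). Two more applications of (2.2) give $\mu(D)\le\mu(D')+2C_0$. ∎

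**Lemma 2.2.** *A projective space has only finitely many subvarieties defined over $K$ of bounded degree and bounded essential minimum.*

*Proof.* A subvariety of degree $\delta$ is cut out by the forms of degree $\delta$ vanishing on it. This space of forms is defined by vanishing at boundedly many points of bounded height. It is therefore a $K$-point of bounded height on a Grassmannian, and Northcott's theorem applies. ∎

We apply this to $\mathbb P^N\times\mathbb P^N$ through the Segre embedding.

### 2.2. Strategy Sketch

A relation $Ag^nU=BU'$ defines a correspondence, the image of $(U,U')$. When $d(B)\le d(A)$, Lemma 2.1 shows that $B$ cannot account for the escaping ramification of $g^n$. By (1.1), what remains is too little to support a cover of $\mathbb P^N$ of large degree. So only finitely many correspondences occur next to a high power of $g$.

Such a power then behaves like a contracting element of a group. Our proofs of Lemmas 3.1 and 3.2 adapt the insertion arguments of that theory [ACT, Ya]. The graph in §3.2 is modeled on Cannon's cone types [Ca], and we treat its maximal components in the spirit of [CF].

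### 2.3. Branch Divisors

Let $\Omega$ be an algebraic closure of $\overline K(\mathbb P^N)$. Call $u\in\mathbb P^N(\Omega)$ *generic* if $\overline K(u)$ has transcendence degree $N$. A finite extension $E\subset\Omega$ of $\overline K(u)$ defines a finite normal cover $p:Y\to\mathbb P^N$. We put
$$\beta(E/u)=\frac{p_*R_p}{\deg p},$$
an effective $\mathbb Q$-divisor on $\mathbb P^N$.

**Lemma 2.3.** *Let $E,E'$ be finite extensions of $\overline K(u)$, and let $F\in\mathcal S^1$.*

1. *$\beta(E/u)\le\beta(EE'/u)\le\beta(E/u)+\beta(E'/u)$.*
2. *$\beta(E/F(u))=d(F)^{-N}F_*\big(R_F+\beta(E/u)\big)$. This divisor has degree $(\deg R_F+\deg\beta(E/u))/d(F)$.*
3. *$\deg\beta(E/u)\ge2-2/[E:\overline K(u)]$.*
4. *If $E''$ is a finite extension of $\overline K(F(u))$ and $D$ occurs in $\beta(E''(u)/u)$, then $F(D)$ occurs in $\beta(E''/F(u))$.*

*Proof.* In a Galois closure of $EE'$, fix an inertia group above a prime divisor $D$. It is cyclic. The coefficient of $D$ in $\beta(E/u)$ is the mean of $1-1/e_\sigma$ over the embeddings $\sigma$ of $E$, where $e_\sigma$ is the size of the inertia orbit of $\sigma$. For an embedding of $EE'$, this size is the least common multiple of the sizes for its two restrictions. This gives (1).

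Statement (2) follows from the chain rule and the fact that $F_*$ multiplies degrees of divisors by $d(F)^{N-1}$. For (3), the preimage in $Y$ of a general line is a smooth irreducible curve by Bertini's theorem, and the Hurwitz formula gives $\deg p_*R_p\ge2\deg p-2$. Statement (4) holds because a base change of an étale map is étale. ∎

### 2.4. Markers

From here through Section 4 we assume the hypotheses of Theorem 1.1. For $U,U'\in\mathcal S^1$, let $\Gamma(U,U')\subset\mathbb P^N\times\mathbb P^N$ be the image of $(U,U')$, and let $m(U,U')$ be the degree of its first projection.

**Definition 2.4.** An element $V\in\mathcal S$ is a *marker* if $m(U,U')$ is bounded over all relations
$$AVU=BU'\quad\text{in }\mathcal S^1\quad\text{with }d(U')\ge d(VU).\tag{2.3}$$

The next result is the geometric core of Theorem 1.1. With $L=1$ it shows that high powers of $g$ are markers.

**Proposition 2.5.** *For every $L\ge1$ there is $n(L)\ge1$ with the following property. Suppose that $V\in\mathcal S$ satisfies a relation $A_0VU_0=A_1g^nU_1$ in $\mathcal S^1$, with $d(A_0),d(U_0)\le L$ and $n\ge n(L)$. Then $V$ is a marker.*

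*Proof.* Put $\theta=\deg R_g^0/(d(g)-1)<2$, and choose $b\ge1$ such that
$$\theta':=\theta+3(N+1)L\,d(g)^{-b}<2.$$
Choose $n(L)\ge b$ so that, for all $a\ge n(L)-b$, every escaping branch divisor $D$ of $g^b$ satisfies
$$\mu(g^a(D))>C_0+L(C_0+C_1).\tag{2.4}$$
Write $n=a+b$ and consider a relation (2.3), so that $d(B)\le d(A)$. Take a generic point $\xi$, put $u=U(\xi)$, and choose $\eta$ with $U_0(\eta)=u$. Define
$$y=U'(\xi),\qquad v=V(u),\qquad z=U_1(\eta),\qquad w=g^b(z).$$
These points are all defined over $E=\overline K(\xi,\eta)$. They satisfy $A(v)=B(y)$ and $A_0(v)=A_1g^a(w)$. We will bound the degree of $\beta:=\beta(\overline K(w,y)/w)$.

*Step 1.* Both $\beta(\overline K(\xi)/u)$ and $\beta(\overline K(\eta)/u)$ have degree less than $N+1$. Parts (1) and (2) of Lemma 2.3 give, in turn,
$$\deg\beta(E/u)\le2(N+1),\qquad\deg\beta(E/\eta)\le2(N+1)L,\qquad\deg\beta(E/z)\le3(N+1)L.$$

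*Step 2.* Let $D$ occur in $\beta$. By parts (1) and (4), $A_1g^a(D)$ occurs in $\beta(\overline K(v,y)/A_0(v))$. By part (2), $A_1g^a(D)=A_0(D')$, where $D'$ occurs in $R_{A_0}$ or in $\beta(\overline K(v,y)/v)$.

In the first case $A_0(D')$ is a branch divisor of $A_0$. In the second, $A(D')$ is a branch divisor of $B$, by part (4). In both cases $\mu(D')\le C_1$ by Lemma 2.1. Then (2.2) shows that (2.4) fails for $D$. Hence no escaping branch divisor of $g^b$ occurs in $\beta$.

*Step 3.* We have
$$\beta\le\beta(E/w)=d(g)^{-bN}(g^b)_*\big(R_{g^b}+\beta(E/z)\big).$$
By Step 2, this bound for $\beta$ remains true when $R_{g^b}$ is replaced by its non-escaping part. That part is $\sum_{j<b}(g^j)^*R_g^0$, of degree $\theta(d(g)^b-1)$. Step 1 now gives $\deg\beta\le\theta'$.

By Lemma 2.3(3), $[\overline K(w,y):\overline K(w)]\le2/(2-\theta')$. Since $w$ is defined over $\overline K(\eta)$, we conclude that
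$$m(U,U')\le[\overline K(\eta,y):\overline K(u)]\le\frac{2L^N}{2-\theta'}.\qquad∎$$

**Lemma 2.6.** *Let $V$ be a marker and let $\kappa\ge1$. The varieties $\Gamma(U,U')$ arising from relations (2.3) with $d(U')\le\kappa\,d(VU)$ form a finite set $\mathcal Y(V,\kappa)$.*

*Proof.* Put $t=d(U')/d(U)=d(AV)/d(B)$, so that $t\le\kappa\,d(V)$. The variety $\Gamma(U,U')$ is defined over $K$, and its degree $m(U,U')(1+t)^N$ is bounded. Its points $(u,y)$ satisfy $AV(u)=B(y)$. Those with $h(u)=0$ are dense, and they have $h(y)\le C_0(1+t)$ by (2.1). Now apply Lemma 2.2. ∎

For $U',G\in\mathcal S^1$ define the left ideal $(U':G)=\{A\in\mathcal S^1:AG\in\mathcal S^1U'\}$. Say that $W$ *covers* $H$ if there is a relation $AHU=BWU'$ with $d(U')\le d(U)$ and $d(HU)\le d(WU')$. The following proposition contains all the geometry needed for Theorem 1.1.

**Proposition 2.7.** *There are a finite set $\mathcal M\subset\mathcal S$ and an element $M\in\mathcal M$ such that, with $\mathcal J=\mathcal M\mathcal S^1$ and $\mathcal S_0=\mathcal S^1\setminus\mathcal S^1\mathcal J$, the following statements hold.*

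1. *For each $\kappa\ge1$ there are a constant $C(\kappa)$ and a finite set $\Lambda(\kappa)$ with this property. If $G\in\mathcal J$ is a right factor of $F$, then $F$ has at most $C(\kappa)$ right factors $U'$ with $1\le d(U')/d(G)\le\kappa$, and these ratios lie in $\Lambda(\kappa)$.*
2. *There are only finitely many sets $(U':G)$ with $G\in\mathcal J$ and $d(U')\le d(G)$.*
3. *No element of $\mathcal S_0$ covers $M$.*

*Proof.* The first two statements hold for any finite set $\mathcal M$ of markers. Write $G=VU$ with $V\in\mathcal M$.

In (1) we have $\Gamma(U,U')\in\mathcal Y(V,\kappa)$. This variety determines $d(U')/d(U)$, through the degrees of its two projections. Together with $U$, it determines $U'$ up to $m(U,U')$ choices.

In (2), suppose that $AG=BU'$. Move generators from $B$ to $U'$ until we reach a relation $AG=B'U''$ with $d(G)\le d(U'')\le\Delta d(G)$. This shows that $(U':G)$ is a union of sets $(U'':G)$ with $\Gamma(U,U'')\in\mathcal Y(V,\Delta)$. Now $AG=B'U''$ if and only if $AV\circ\mathrm{pr}_1=B'\circ\mathrm{pr}_2$ on $\Gamma(U,U'')$. So $(U'':G)$ depends only on $V$ and $\Gamma(U,U'')$, and (2) follows.

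For (3), let $V_0=g^{n(1)}$. For each $\Gamma\in\mathcal Y(V_0,\Delta)$ fix one relation $A_\Gamma V_0U_\Gamma=B_\Gamma U'_\Gamma$ that produces it. Let $L$ bound the degrees of all the $B_\Gamma$ and $U'_\Gamma$. Choose $n\ge n(L)$ with $d(g)^n\ge\Delta$, and put $M=V_0g^nV_0$. Let $\mathcal M$ be the set of all markers of degree at most $\Delta d(M)$. It contains $M$.

Suppose that $W$ covers $M$ through the relation $AMU=BWU'$. Cutting a word for $W$ in two places, we can write $W=W_2VW_1$ so that $U_1=W_1U'$ satisfies
$$1\le\frac{d(U_1)}{d(V_0U)}<\Delta\qquad\text{and}\qquad1\le\frac{d(VU_1)}{d(MU)}<\Delta.$$
Then $1<d(V)\le\Delta d(M)$. Both $\Gamma=\Gamma(U,U_1)$ and $\Gamma'=\Gamma(g^nV_0U,VU_1)$ lie in $\mathcal Y(V_0,\Delta)$, and $g^nV_0\times V$ maps $\Gamma$ onto $\Gamma'$. Therefore
$$B_{\Gamma'}\,V\,U'_\Gamma=A_{\Gamma'}V_0\,g^n\,V_0U_\Gamma.$$
By Proposition 2.5, $V\in\mathcal M$, and so $W\notin\mathcal S_0$. ∎

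## 3. Counting Maps by Degree

For $\mathcal X\subseteq\mathcal S^1$ put $Z_{\mathcal X}(s)=\sum_{F\in\mathcal X}d(F)^{-s}$, and write $Z=Z_{\mathcal S^1}$. Applying Proposition 2.7(1) to a factor of least degree gives the following fact:
$$\text{each }F\text{ has at most }C(\kappa)\text{ right factors in }\mathcal J\text{ with degree in a given interval }[y,\kappa y].\tag{3.1}$$

### 3.1. A Growth Gap

**Lemma 3.1.** *We have $Z(s)\ll1/(s-\rho)$ as $s\to\rho^+$, and $\rho>0$.*

*Proof.* By (3.1), each $F$ has $O(\log d(F))$ factorizations $F=AMU$. Hence $Z(s)^2\ll-Z'(s)$ for $\rho<s<\rho+1$. So the derivative of the positive function $1/Z$ is bounded below by a positive constant there, and the first claim follows by integration.

Two of the generators have multiplicatively independent degrees $d_1,d_2$. Thus $Z(s)\ge(1-d_1^{-s})^{-1}(1-d_2^{-s})^{-1}\gg s^{-2}$ for $s>0$, which excludes $\rho=0$. ∎

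**Lemma 3.2.** *Let $H\in\mathcal J$. If no element of $\mathcal X\subseteq\mathcal S^1$ covers $H$, then $Z_{\mathcal X}(\rho)<\infty$.*

*Proof.* Fix $F=HW_k\cdots HW_1$ with all $W_i\in\mathcal X$. We bound the number of factorizations $F=HW'_k\cdots HW'_1$ of the same kind.

To a factor $F_2$ in $F=F_1F_2F_3$, attach the interval $[d(F_3),d(F_2F_3)]$. The intervals of the first factorization tile $[1,d(F)]$. By hypothesis, the interval of an $H$ in the second factorization is not contained in that of any $W_i$. So it meets the interval of an $H$ in the first.

Hence the right factors $G'_j=HW'_j\cdots HW'_1\in\mathcal J$ have their degrees in $k$ fixed intervals of the form $[y,d(H)^2y]$. By (3.1), the set $\{G'_1,\dots,G'_k\}$ is a subset of a fixed set of size $O(k)$. This subset determines each $HW'_j$, and so each $W'_j$ up to $d(H)^N$ choices. Thus $F$ has at most $C^k$ such factorizations, with $C$ independent of $F$ and $k$.

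It follows that $\big(d(H)^{-s}Z_{\mathcal X}(s)\big)^k\le C^kZ(s)$ for $s>\rho$. Letting $k\to\infty$ gives $Z_{\mathcal X}(s)\le C\,d(H)^s$. Now let $s\to\rho^+$. ∎

**Lemma 3.3.** *There is $\rho_0$ with $0<\rho_0<\rho$ and $Z_{\mathcal S_0}(\rho_0)<\infty$.*

*Proof.* Proposition 2.7(3) and Lemma 3.2 give $Z_{\mathcal S_0}(\rho)<\infty$. So for large $L$, the finite set $\mathcal X=\{W\in\mathcal S_0:L\le d(W)<\Delta L\}$ has $Z_{\mathcal X}(\rho)<1$. By continuity, $Z_{\mathcal X}(\rho_0)<1$ for some $\rho_0\in(0,\rho)$.

Factors of elements of $\mathcal S_0$ lie in $\mathcal S_0$. So every element of $\mathcal S_0$ is an element of degree less than $L$ times a product of elements of $\mathcal X$. Summing a geometric series proves the claim. ∎

### 3.2. Generating Functions

We define a directed multigraph $\mathcal D$. Its vertices are the non-empty sets $\mathcal C\subseteq\mathcal S^1$ whose complement is a union of sets from Proposition 2.7(2). There are finitely many vertices, and $\mathcal S^1$ is one of them. Every vertex contains $1$, since its complement is a proper left ideal or is empty.

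Enumerate $\mathcal J$ by non-decreasing degree, and write $\prec$ for the resulting order. For a vertex $\mathcal C$ and $G\in\mathcal J$, put
$$\mathcal C_G=\{A\in\mathcal S^1:\ AG\in\mathcal C,\text{ and }AG\notin\mathcal S^1G'\text{ for all }G'\prec G\}.$$
We have $AG\in(U':G'')$ if and only if $A\in(U':GG'')$. So $\mathcal C_G$ is either empty or a vertex. In the second case we draw an edge $\mathcal C\to\mathcal C_G$ with label $G$. Sorting the elements of $\mathcal C$ by their least right factor in $\mathcal J$ gives
$$\mathcal C=(\mathcal C\cap\mathcal S_0)\sqcup\bigsqcup_{G\in\mathcal J}\mathcal C_G\,G.\tag{3.2}$$

Let $\gamma$ be a walk from $\mathcal C$ with successive labels $G_1,\dots,G_k$. Write $G_\gamma=G_k\cdots G_1$, and let $\mathcal C_\gamma$ be its last vertex. Iterating (3.2) shows that $\mathcal C$ is the disjoint union of the sets $(\mathcal C_\gamma\cap\mathcal S_0)G_\gamma$. Since $1\in\mathcal C_\gamma\cap\mathcal S_0$, distinct walks from $\mathcal C$ have distinct $G_\gamma$.

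There may be infinitely many edges, but every label lies in $\mathcal M\mathcal S_0$. Indeed, if $G=VU$ with $V\in\mathcal M$ and $U\notin\mathcal S_0$, then $G$ has a right factor in $\mathcal J$ of smaller degree, so $\mathcal C_G$ is empty. By Lemma 3.3, the matrix $T(s)$ with entries
$$T(s)_{\mathcal C,\mathcal C'}=\sum_{G:\ \mathcal C_G=\mathcal C'}d(G)^{-s}$$
is therefore holomorphic for $\Re(s)>\rho_0$.

For real $s>\rho$, the entries of $\sum_kT(s)^k$ are at most $Z(s)$. So $T(s)$ has spectral radius less than $1$, and $T(\rho)$ has spectral radius at most $1$. From (3.2) we obtain the identity of column vectors
$$\big(Z_{\mathcal C}(s)\big)_{\mathcal C}=(I-T(s))^{-1}\big(Z_{\mathcal C\cap\mathcal S_0}(s)\big)_{\mathcal C}.\tag{3.3}$$
It continues every $Z_{\mathcal C}$ meromorphically to $\Re(s)>\rho_0$.

### 3.3. Poles and Asymptotics

**Lemma 3.4.** *If $t$ is real and $\det(I-T(\rho+it))=0$, then $t=0$.*

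*Proof.* Some strongly connected component $\mathcal D_0$ of $\mathcal D$ has a block $T_0(\rho+it)$ with eigenvalue $1$. This block is dominated entrywise by the irreducible matrix $T_0(\rho)$, whose spectral radius is at most $1$. By Wielandt's theorem [HJ, Theorem 8.4.5], that spectral radius equals $1$, and the two matrices are conjugate by a diagonal matrix with unimodular entries $\zeta_{\mathcal C}$.

Equality in the triangle inequality then gives $d(G)^{-it}=\zeta_{\mathcal C}/\zeta_{\mathcal C'}$ for each edge $\mathcal C\to\mathcal C'$ of $\mathcal D_0$ with label $G$. Hence $d(G_\gamma)^{it}$ takes finitely many values as $\gamma$ runs over the walks in $\mathcal D_0$.

Fix $f\in\mathcal S^1$ and $k\ge2$, and put $H=(Mf)^k$. Since $\sum_nT_0(\rho)^n$ diverges, Lemma 3.2 gives a walk $\gamma$ in $\mathcal D_0$ such that $G_\gamma$ covers $H$. Let $AHU=BG_\gamma U'$ be the corresponding relation, and put $H_j=(Mf)^jU$.

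For $1\le j<k$, let $\gamma_j$ be the shortest initial segment of $\gamma$ with $d(G_{\gamma_j}U')\ge d(H_j)$. It is non-empty. Separating its last label, write
$$G_{\gamma_j}U'=VWU''\quad\text{with }V\in\mathcal M,\ W\in\mathcal S_0,\ d(U'')<d(H_j).$$
Since $H_{j+1}=MfH_j$ and $W$ does not cover $M$, we have $d(WU'')<d(H_{j+1})$. Therefore
$$1\le\frac{d(G_{\gamma_j}U')}{d(H_j)}\le\kappa:=d(Mf)\max_{V\in\mathcal M}d(V).$$
By Proposition 2.7(1), this ratio lies in $\Lambda(\kappa)$. So the number of values of $d(Mf)^{ijt}$ for $1\le j<k$ is bounded independently of $k$. Thus $d(Mf)^{it}$ is a root of unity.

Taking $f=1,f_1,\dots,f_r$, we find that every $d(f_l)^{it}$ is a root of unity. Two of these degrees are multiplicatively independent, so $t=0$. ∎

**Proposition 3.5.** *For each vertex $\mathcal C$ there is a constant $c_{\mathcal C}\ge0$ such that*
$$\#\{F\in\mathcal C:d(F)\le x\}=c_{\mathcal C}x^\rho+o(x^\rho).$$
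*Moreover, $c_{\mathcal S^1}>0$.*

*Proof.* By (3.3) and Lemma 3.4, the only possible pole of $Z_{\mathcal C}$ with $\Re(s)\ge\rho$ is $s=\rho$. It is at most simple by Lemma 3.1. For $\mathcal C=\mathcal S^1$ it is present, by Landau's theorem [MV, Theorem 1.7]. The Wiener–Ikehara theorem [MV, §8.3] now gives the result. ∎

## 4. From Degrees to Heights

We follow the method of [H2, Theorem 3.1], with the countable partition coming from (3.2) in place of a finite partition into suffix classes.

*Proof of Theorem 1.1.* The degree count follows from Lemma 3.1 and Proposition 3.5. Let $P$ be non-preperiodic, and put $\psi(F)=h(F(P))/d(F)$. By (2.1),
$$\psi(F)\le h(P)+C_0\qquad\text{and}\qquad|\psi(AG)-\psi(G)|\le C_0/d(G).\tag{4.1}$$
By [BHZ, Lemma 2.11], there is $L_0\ge1$ such that $h(G(P))\ge C_0+1$ whenever $d(G)\ge L_0$. If $d(F)\ge L_0$, then $F$ has a right factor $G$ with $L_0\le d(G)<\Delta L_0$. So (4.1) gives $\psi(F)\ge c_0:=1/(\Delta L_0)$.

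Take $k$ so large that $2^k\ge L_0$ and $\epsilon:=2^{-k}C_0/c_0<1/2$. Iterating (3.2) $k$ times gives
$$\mathcal S^1=\mathcal X_k\sqcup\bigsqcup_\gamma\mathcal C_\gamma G_\gamma,$$
where $\gamma$ runs over the walks of length $k$ from $\mathcal S^1$. Lemma 3.3 shows that $Z_{\mathcal X_k}(\rho_0)<\infty$. So $\mathcal X_k$ contributes $o(x^\rho)$ to the height count.

For $A\in\mathcal C_\gamma$, the height $h(AG_\gamma(P))$ lies between the two numbers $(1\pm\epsilon)\,d(A)\,h(G_\gamma(P))$. In particular, the contribution of $\gamma$ is $O(x^\rho d(G_\gamma)^{-\rho})$, uniformly in $x$ and $\gamma$. Since $\sum_\gamma d(G_\gamma)^{-\rho}<\infty$, we may apply Proposition 3.5 term by term. The lower and upper limits of $x^{-\rho}\#\{F:h(F(P))\le x\}$ therefore lie between the two finite numbers
$$(1\pm\epsilon)^{-\rho}\sum_\gamma c_{\mathcal C_\gamma}\,h(G_\gamma(P))^{-\rho}.$$
Letting $k\to\infty$ shows that the limit exists. It is positive by the degree count and the first inequality in (4.1). ∎

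## 5. Counting Points in Orbits

In this section we enlarge $K$ so that $P\in\mathbb P^N(K)$.

### 5.1. Pulling Back Covers

**Lemma 5.1.** *Let $F$ satisfy (1.2). Let $\Gamma\to\mathbb P^N$ be an irreducible finite cover of degree $m\ge2$ that has no branch divisor in common with $F$. Then every irreducible component of the pullback of $\Gamma$ by $F$ is of general type.*

*Proof.* Let $p:Y\to\mathbb P^N$ be a smooth projective model of $\Gamma$, and put $H=p^*\mathcal O(1)$. Its Jacobian divisor satisfies $R_p\sim K_Y+(N+1)H$.

We first show that $R_p-H\sim K_Y+NH$ has a non-zero section. If not, Kawamata–Viehweg vanishing shows that the polynomial $\chi(K_Y+jH)$ vanishes at $j=1,\dots,N$. It therefore equals $m\binom{j-1}{N}$. Comparing the coefficient of $j^{N-1}$ with Riemann–Roch gives $R_p\cdot H^{N-1}=0$, contrary to Lemma 2.3(3).

Since $F$ is flat, every component of the pullback dominates $\Gamma$. Take a smooth projective model $Y'$ of one, with morphisms $p':Y'\to\mathbb P^N$ and $\phi:Y'\to Y$ such that $p\phi=Fp'$. The chain rule gives
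$$\phi^*R_p\le R_{p'}+p'^*R_F.\tag{5.1}$$
Put $\lambda=1+\max_z\operatorname{mult}_zR_F$. We claim that $\phi^*R_p\le2\lambda R_{p'}$. Let $D\subset Y'$ be a prime divisor, and let $a=\operatorname{ord}_DR_{p'}$.

Suppose that $a\ge1$. The pair $(\mathbb P^N,R_F/(\lambda-1))$ is log canonical [La, Proposition 9.5.13], so $\operatorname{ord}_Dp'^*R_F\le(\lambda-1)(a+1)$; see [KM, Proposition 5.20]. Then (5.1) gives $\operatorname{ord}_D\phi^*R_p\le2\lambda a$.

Suppose that $a=0$. Then $p'(D)$ is a divisor, and hence so are $\phi(D)$ and $p\phi(D)$. If $D$ occurred in $\phi^*R_p$, it would occur in $p'^*R_F$ by (5.1), and $p\phi(D)$ would be a common branch divisor. This proves the claim.

Let $H'=p'^*\mathcal O(1)$. It follows that $2\lambda R_{p'}-d(F)H'$ has a non-zero section. Since $d(F)>2\lambda(N+1)$, the divisor $K_{Y'}\sim R_{p'}-(N+1)H'$ is big. ∎

**Lemma 5.2.** *Assume* (L1), *and let $g\in\mathcal S$ be critically generic. There are an iterate $G$ of $g$ and a constant $C_2\ge1$ such that, for every $\delta$, some proper closed set $\Sigma\subset\mathbb P^N$ has the following property. If $A\in\mathcal S$ has degree $\delta$ and $Q\in\mathbb P^N(K)\setminus\Sigma$, then*
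$$\#\{(A',Q')\in\mathcal S\times\mathbb P^N(K):\ d(A')=\delta,\ A'G(Q')=AG(Q)\}\le C_2.$$

*Proof.* Let $g^b$ satisfy (1.2). Choose $a$ so that $\mu(g^a(D))>C_1$ for every branch divisor $D$ of $g^b$, and put $G=g^{a+b}$.

Let $A,A'$ have degree $\delta$, and let $\Gamma$ be a component of $\{(w,y):Ag^a(w)=A'(y)\}$. Its first projection is a finite cover. If $D$ is a branch divisor of this cover, then $Ag^a(D)$ is a branch divisor of $A'$. By Lemma 2.1, $D$ is therefore not a branch divisor of $g^b$.

Consider the points $Q\in\mathbb P^N(K)$ such that $(g^b(Q),y)\in\Gamma$ for some $y\in\mathbb P^N(K)$. They are not dense if the cover has degree at least $2$, by Lemma 5.1 and (L1). They are also not dense if $\Gamma$ is not defined over $K$. Let $\Sigma$ be the union of the closures of these finitely many non-dense sets.

Each remaining $\Gamma$ is the graph of a morphism $\Phi$ over $K$ with $A'\Phi=Ag^a$. Here $d(\Phi)=d(g^a)$, and (2.1) gives $h(\Phi(w))\le C_0(1+d(g^a))$ whenever $h(w)=0$. By Lemma 2.2, $\Phi$ lies in a finite set that is independent of $\delta$.

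Now let $Q\notin\Sigma$ and $A'G(Q')=AG(Q)$. Then $(g^b(Q),G(Q'))$ lies on the graph of such a $\Phi$. Given $A$ and $Q$, the map $\Phi$ determines $A'$, and it determines $Q'$ up to $d(G)^N$ choices. ∎

### 5.2. The Growth Exponent of an Orbit

We next show that a random path in the orbit rarely visits $\Sigma$. The argument uses limit measures on the Zariski space, as in [Gi].

**Lemma 5.3.** *Choose $F_1,F_2,\dots$ independently and uniformly from a finite list of elements of $\mathcal S$ that includes all the generators. Put $P_j=F_j\cdots F_1(P)$. If $\mathcal S(P)$ meets no recurrent subvariety, then*
$$\frac1n\sum_{j<n}\Pr(P_j\in\Sigma)\longrightarrow0$$
*for every proper closed set $\Sigma\subset\mathbb P^N_{\overline K}$.*

*Proof.* Suppose not. There are countably many closed sets. So along a subsequence the averages converge to a limit $\nu(\Sigma)$ for every $\Sigma$, and $\nu$ is positive on some proper closed set. The function $\nu$ satisfies inclusion–exclusion, and $\nu(\Sigma)$ is the mean of $\nu(F^{-1}\Sigma)$ over the list.

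Let $e<N$ be the least dimension of a subvariety with $\nu>0$. Intersections of distinct $e$-dimensional subvarieties have $\nu=0$. Hence $W\mapsto\nu(W)$ is a non-zero finite stationary measure for the Markov chain $W\mapsto F(W)$ on the countable set of $e$-dimensional subvarieties.

A state $W$ with $\nu(W)>0$ is recurrent for this chain, so every state reachable from $W$ leads back to $W$. Thus $W$ is a recurrent subvariety. It meets $\mathcal S(P)$ because $\nu(W)>0$, a contradiction. ∎

*Proof of Theorem 1.4.* Let $Q\in\mathcal S(P)$ have height greater than $C_0+1$. On a path from $P$ to $Q$, the first point $Q_0$ of height greater than $C_0+1$ lies in a fixed finite set, by Northcott's theorem. If $Q=A(Q_0)$, then $d(A)\le h(Q)$ by (2.1). This gives the upper bound $O(x^{\rho+\epsilon})$ for every $\epsilon>0$.

For the lower bound we may assume that $\rho>0$. Fix $0<\epsilon<\rho$. The sum of $\delta^{-\epsilon/2}$ over $\delta\in d(\mathcal S)$ converges, while $Z(\rho-\epsilon/2)$ diverges. So there are arbitrarily large $\delta$ for which $\mathcal S$ has at least $\delta^{\rho-\epsilon}$ elements of degree $\delta$.

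Take $G$, $C_2$ and $\Sigma$ from Lemma 5.2. Form the list consisting of the $r$ generators and the maps $AG$ with $d(A)=\delta$. Let $q\ge\delta^{\rho-\epsilon}$ be its length, and put $\delta_1=\delta\,d(G)$. For large $\delta$ we have $\delta_1>\Delta$ and $(q\delta_1^N)^{3r/q}\le2$.

Call step $j$ *bad* if $F_j$ is a generator or $P_{j-1}\in\Sigma$. By Lemma 5.3 and Markov's inequality, for large $n$ at least half of the $q^n$ sequences have at most $3rn/q$ bad steps.

We count those with a given endpoint $P_n$ by choosing the set of bad steps and working backwards. Given $P_j$, the pair $(F_j,P_{j-1})$ has at most $q\delta_1^N$ values at a bad step. It has at most $C_2$ values at any other step, by Lemma 5.2. So each endpoint arises from at most $(4C_2)^n$ of these sequences.

The orbit therefore contains at least $\frac12(q/4C_2)^n$ points of height at most $(h(P)+C_0)\delta_1^n$. Hence
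$$\liminf_{x\to\infty}\frac{\log\#\{Q\in\mathcal S(P):h(Q)\le x\}}{\log x}\ \ge\ \frac{(\rho-\epsilon)\log\delta-\log(4C_2)}{\log\delta+\log d(G)}.$$
Since $G$ and $C_2$ do not depend on $\delta$, we may let $\delta\to\infty$ and then $\epsilon\to0$. ∎

### 5.3. General Tuples

**Proposition 5.4.** *Assume* (L2), *and let $d,d'\ge4$. For all $\overline{\mathbb Q}$-points $(f,f')$ of a dense open subset of $\operatorname{End}_d^N\times\operatorname{End}_{d'}^N$, the following are of general type:*

1. *every positive-dimensional subvariety of $\{(y,z):f(y)=f'(z)\}$;*
2. *every positive-dimensional subvariety of $\{(y,z):f(y)=f(z)\}$ that is not contained in the diagonal.*

*Proof.* We treat the generic fibre by the method of Ein [Ei] and Voisin [Vo], and then specialize by an argument in the style of [AV].

In case (1), let $\mathbb X=\mathbb P^N\times\mathbb P^N$ and $E=0$, and let $\mathcal B$ be the space of pairs of homogeneous lifts $(f,f')$. In case (2), let $\mathbb X$ be the blow-up of the diagonal and $E$ its exceptional divisor. In that case let $\mathcal B$ be the space of lifts $f$, and put $f'=f$ and $d'=d$. Let $H_1,H_2$ be the two hyperplane classes and put $\mathcal L=H_1+H_2$. The class $\mathcal L-E$ is base point free.

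*Step 1: the canonical class.* The vector $f(y)$ spans a subbundle $\mathcal O(-dH_1)\subset\mathcal O^{N+1}$ on $\mathbb X\times\mathcal B$. The class of $f'(z)$ modulo $f(y)$ vanishes on $E$, so it defines a section of
$$\big(\mathcal O^{N+1}/\mathcal O(-dH_1)\big)\otimes\mathcal O(d'H_2-E).$$
Let $\mathcal Z$ be its zero scheme. Keeping $f(y)$ fixed, we can vary $f'(z)$ freely at a point off $E$, and we can vary the directional derivative of $f$ freely at a point of $E$. So $\mathcal Z$ is smooth of codimension $N$ and has no component in $E$.

On $\mathcal Z$ we have $dH_1=d'H_2=:H$, and adjunction gives $K_{\mathcal Z}=(N+1)(H-\mathcal L)-E$. Since $\mathcal L=(1/d+1/d')H$ and $1/d+1/d'\le1/2$, for $1\le e\le N$ we obtain
$$K_{\mathcal Z}-(N-e)\mathcal L\sim_{\mathbb Q}c_eH+(\mathcal L-E)\quad\text{with }c_e\ge\tfrac12.\tag{5.2}$$

*Step 2: $T_{\mathcal Z}\otimes\mathcal L$ is generated by its global sections off $E$.* Represent the points of $\mathcal Z\setminus E$ by vectors $y,z$ for which $f(y)=f'(z)$ holds exactly. Linear changes of coordinates in the source act on $\mathcal Z$, separately on the two factors in case (1) and diagonally in case (2). They act transitively on the admissible pairs of vectors. Linear changes of coordinates in the target also act.

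Modulo the resulting vector fields, every tangent vector satisfies $\dot y=\dot z=0$ and $\dot f(y)=\dot f'(z)=0$. In case (1), such vectors are spanned by adding a monomial multiple of $y_iX_j-y_jX_i$ to a coordinate of $f$, or of $z_kX_l-z_lX_k$ to a coordinate of $f'$. In case (2), they are spanned by monomial multiples of $(y_iX_j-y_jX_i)(z_kX_l-z_lX_k)$. These expressions have degree at most one in each of $y$ and $z$, so they give global sections of $T_{\mathcal Z}\otimes\mathcal L$.

*Step 3: the generic fibre.* Consider a subvariety of dimension $e\ge1$ of the geometric generic fibre of $\mathcal Z\to\mathcal B$, not contained in $E$. Spread out a resolution of it to a smooth projective family $\mathcal W$ over a base étale over $\mathcal B$. There is a generically immersive map $\iota:\mathcal W\to\mathcal Z$.

By Step 2, there are $N-e$ sections of $T_{\mathcal Z}\otimes\mathcal L$ that span the normal space at a general point of $\mathcal W$. Contracting top forms with them and pulling back gives a non-zero map
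$$\iota^*\big(K_{\mathcal Z}-(N-e)\mathcal L\big)\longrightarrow K_{\mathcal W}.$$
By (5.2), the source is big on the generic fibre of $\mathcal W$. So our subvariety is of general type.

*Step 4: specialization.* Call a subvariety of a closed fibre *exceptional* if it has positive dimension, is not contained in $E$, and is not of general type. It suffices to show that the closure of the union of the exceptional subvarieties does not dominate $\mathcal B$.

Suppose that a component $\mathcal W$ of this closure dominates $\mathcal B$. The exceptional subvarieties contained in $\mathcal W$ are dense in it. So the components of its geometric generic fibre have positive dimension and do not lie in $E$. By Step 3 they are of general type.

Choose a finite cover $\mathcal B'\to\mathcal B$ over which these components are defined, with $\mathcal B'$ of general type. Let $\mathcal W'$ be a component of $\mathcal W\times_{\mathcal B}\mathcal B'$ that dominates $\mathcal W$. Its base and its generic fibre are of general type, so $\mathcal W'$ is of general type [Vi]. But each exceptional subvariety of $\mathcal W$ lifts isomorphically to a fibre of $\mathcal W'$, and the lifts are dense. This contradicts (L2) for a projective compactification of $\mathcal W'$. ∎

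*Proof of Theorem 1.5.* Choose $\mathcal U$ so that Proposition 5.4 applies to every pair $(f_i,f_j)$ with $i\neq j$. Then
$$f_i(y)=f_j(z),\qquad(i,y)\ne(j,z),$$
has only finitely many solutions with $y,z\in\mathbb P^N(K)$. Indeed, a positive-dimensional component of their Zariski closure would be of general type, contrary to (L1).

Let $h_0$ exceed $2C_0$, $h(P)$, and the heights of the values $f_i(y)$ at these solutions. Call a point *high* if its height exceeds $h_0$. By (2.1), every generator increases the height of a high point. Each high point of the orbit equals $f_i(y)$ for exactly one pair $(i,y)$ with $y\in\mathbb P^N(K)$.

Let $Q_1,\dots,Q_k$ be the high points of the orbit for which $y$ is not high. By Northcott's theorem there are finitely many, and $k\ge1$ because the orbit is infinite. Tracing predecessors shows that every high point of the orbit equals $F(Q_j)$ for a unique $j$ and a unique, possibly empty, word $F$ in the generators.

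Thus $\mathcal S$ is free, so $\sum_id_i^{-\rho}=1$. The $Q_j$ are not preperiodic, and
$$\#\{Q\in\mathcal S(P):h(Q)\le x\}=\sum_{j=1}^k\#\{F\in\mathcal S:h(F(Q_j))\le x\}+O(1).$$
By the height count for free semigroups [BHZ, Theorem 1.2(4)], each summand is asymptotic to a positive multiple of $x^\rho$. ∎

## 6. Constructing Examples

### 6.1. Critically Generic Maps

*Proof of Proposition 1.3.* We intersect three non-empty open conditions.

First, the Jacobian determinant of a general $g$ is irreducible. It suffices to find one example. Take $g_i=X_i^d-X_0^d$ for $1\le i\le N$ and let $g_0$ vary. With $\Pi=\prod_jX_j^{d-1}$, the Jacobian is a constant times
$$\Pi\sum_iX_i^{1-d}\,\frac{\partial g_0}{\partial X_i}.$$
Taking $g_0=X_0^d$ and $g_0=X_i^{d-1}X_j$ shows that this linear system contains $\Pi$ and $\Pi\cdot\big((d-1)X_j/X_i+(X_i/X_j)^{d-1}\big)$ for $i\neq j$. So it has no fixed component, and its image has dimension $N\ge2$. By Bertini's theorem a general member is irreducible. A general $g_0$ also makes $g$ a morphism.

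Second, for fixed $b$, condition (1.2) for $g^b$ is open. To satisfy it we use symmetric products, as in [DS]. Let $\phi$ be a map of $\mathbb P^1$ of degree $d$ with no periodic critical point. An orbit visits each critical point at most once, so the local degrees of all iterates of $\phi$ are bounded by some $C$.

The map $g$ induced by $\phi$ on $\operatorname{Sym}^N\mathbb P^1=\mathbb P^N$ has degree $d$, and its iterates have local degrees at most $N!\,C^N$. The Jacobian of a finite map germ is non-zero in its local algebra, whose length is the local degree. Hence $1+\operatorname{mult}_zR_{g^b}\le N!\,C^N$, and (1.2) holds for large $b$.

Third, Gauthier, Taflin and Vigny [GTV, Theorem A] prove that on a dense open subset of the moduli space,
$$\hat h_g(R_g)\ge c_1h_{\mathrm{mod}}([g])-c_2,$$
where $h_{\mathrm{mod}}$ is an ample height and $c_1>0$. So only finitely many $K$-points of this subset have $\hat h_g(R_g)=0$, and we remove them. If $R_g$ is irreducible and has positive canonical height, then $R_g^0=0$. ∎

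### 6.2. Semigroups without Recurrent Subvarieties

**Proposition 6.1.** *Let $g,g'$ be non-linear endomorphisms over $K$, and suppose that $g$ sends each of the $N+1$ coordinate points to a point with no zero coordinate. Let $p_0,\dots,p_N$ be distinct primes, and put $\tau=\operatorname{diag}(p_0^n,\dots,p_N^n)$. If $n$ is large enough in terms of $g$ and $g'$, then no $\mathcal S$ containing $g$ and $\tau^{-1}g'\tau$ has a recurrent subvariety.*

*Proof.* Let $W$ be recurrent, of dimension $e$. By (2.2), $\mu(F(W))$ is bounded for $F\in\mathcal S$. Let $c$ be the constant in (2.1) for $\langle g,g'\rangle$. Applying (2.2) for this semigroup to high powers of $g$ and $g'$ gives $\mu(W)\le c$ and $\mu(\tau W)\le c$.

Suppose that $W$ is not a coordinate subspace. Then projection to $e+2$ suitable coordinates maps $W$ dominantly to a hypersurface $\{\Psi=0\}\subset\mathbb P^{e+1}$, where $\Psi$ is irreducible and divisible by no variable. The projection of $\tau W$ is $\{\Psi\circ\tau^{-1}=0\}$. Coordinate projections do not increase heights. By Zhang's inequalities [Zh], the coefficient vectors of both forms therefore have height at most $c'\deg\Psi$, where $c'$ depends only on $c$ and $N$.

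Some variable has exponent at least $\deg\Psi/(N+1)$ in one monomial of $\Psi$ and exponent zero in another. Passing to $\Psi\circ\tau^{-1}$ multiplies the ratio of these two coefficients by a rational number of height at least $n\log2\cdot\deg\Psi/(N+1)$. So $n\log2\le2c'(N+1)$, which fails for large $n$.

Thus every recurrent subvariety is a proper coordinate subspace. But $g(W)$ is also recurrent, and it contains a point with no zero coordinate. This is a contradiction. ∎

By Proposition 1.3, we may take $g$ to be critically generic. Assuming (L1), Theorem 1.4 then gives the growth exponent of every orbit in $\mathbb P^N(\overline K)$, for every finitely generated semigroup of non-linear endomorphisms that contains these two maps.
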